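\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\zb}{\bar z}
\newcommand{\asb}{\bar\alpha_s}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathbf{T}}

\title{Mueller-Navelet jets in NLL BFKL\\ with NNLL Sudakov resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The azimuthal correlations of Mueller-Navelet jets have been known at full NLL BFKL accuracy for more than a decade, but the treatments which also resum Sudakov logarithms use leading order jet vertices. We remove this restriction. We compute the NLL eigenvalue and the NLO jet vertices at large conformal spin $n$, and find that they coincide, constants included, with the Regge limit of transverse-momentum-dependent factorization. This leads to a formula for the azimuthal harmonics which has full NLL BFKL accuracy for every $n$ and resums $\ln n$ at NNLL accuracy, up to multi-Reggeon terms which vanish in the planar limit. At large $n$ the BFKL eigenvalue is twice the gluon Regge trajectory plus the gluon Collins-Soper kernel, and we obtain it at three loops in planar QCD. In the same limit, the energy dependence of ratios of harmonics is fixed by the Collins-Soper kernel alone, which is known to four loops.
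\end{abstract}

\section{Introduction}

When the energy greatly exceeds the momentum transfer, perturbative QCD is dominated by logarithms of the energy. The BFKL equation sums them at leading (LL)~\cite{BFKL} and next-to-leading (NLL)~\cite{NLL} logarithmic accuracy. At a hadron collider, the classic place to look for them is the production of two jets of comparable transverse momenta separated by a large rapidity $Y$~\cite{MN}. Radiation between the jets lowers the harmonics $\langle\cos n\varphi\rangle$, where $\varphi$ is the departure from the back-to-back configuration~\cite{decor}. The $n$-th harmonic isolates the conformal spin $n$ of the Green's function~\cite{SVS}.

Complete NLL predictions, which include the next-to-leading order (NLO) jet vertices~\cite{BCV}, were obtained in refs.~\cite{CSSW,DSW}. Duclou\'e, Szymanowski and Wallon~\cite{DSW} found that the vertex corrections matter as much as those to the kernel, and singled out ratios of harmonics as the best observables. They left the inclusion of Sudakov effects open. Later studies stabilized the predictions by optimizing the renormalization scale~\cite{BLM}, which does not resum these effects.

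Mueller, Szymanowski, Wallon, Xiao and Yuan~\cite{MSWXY} derived the Sudakov double logarithm and combined it with LL BFKL evolution. They also discussed the overlap between BFKL and the Sudakov resummation for ordinary dijets~\cite{SYY}, an idea on which we build. The most complete combination known to us is that of Chernyshev, Nefedov and Saleev~\cite{CNS}. It joins the NLL Green's function to an NLL initial-state form factor, with leading order vertices that do not depend on the jet definition. Endpoint logarithms of the vertex, a different class, were treated in ref.~\cite{Wang}. On the other side, transverse-momentum-dependent (TMD) factorization describes the region $\varphi\to0$ at next-to-next-to-leading logarithmic (NNLL) accuracy~\cite{GLMZ,Fu}, without BFKL resummation.

Some related observations have been made on the kernel itself. Links between the gluon trajectory and other anomalous dimensions, including the Collins-Soper kernel, are discussed in refs.~\cite{MRRS,Simonelli}. The three-loop eigenvalue and its large-spin behaviour are known in planar $\mathcal N=4$ super Yang-Mills theory~\cite{CHH}, and the non-conformal part of the three-loop kernel is known in planar QCD~\cite{Brunello}.

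In this paper we join the two best descriptions, full NLL BFKL and NNLL Sudakov resummation, in the single formula~(\ref{matched}). After recalling the NLL result in section~\ref{sec:basic}, we compute its limit at large $n$ in section~\ref{sec:large}. In section~\ref{sec:res} we derive the all-order form of this limit and check that the two calculations agree. Section~\ref{sec:results} contains the matched harmonics, the three-loop eigenvalue at large $n$, and the energy dependence of ratios of harmonics. Section~\ref{sec:R} compares with known results for $n$ much larger than the inverse jet radius.

Section~\ref{sec:large} uses only the published NLL formulas. The all-order statements rest in addition on TMD factorization for dijets, whose limitations are specified in section~\ref{sec:issues}. The study is analytic and contains no comparison with data.

\section{Basic formulas for the NLL calculation}
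\label{sec:basic}

\subsection{Kinematics and general framework}

The two jets have transverse momenta $k_1,k_2$ and rapidities $y_1,-y_2$, so that $Y=y_1+y_2$ and $x_i=k_ie^{y_i}/\sqrt s$. We write $\varphi=\phi_1-\phi_2-\pi$ and
\begin{equation}
\CC_n=\frac{d\sigma}{dk_1\,dk_2\,dy_1\,dy_2}\,\langle\cos n\varphi\rangle .
\end{equation}
With the energy scale $s_0=k_1k_2$, the NLL result is~\cite{DSW,CIMP}
\begin{align}
\CC_n^{\rm NLL}&=\frac{\NN}{k_1^2k_2^2}\int d\nu\left(\frac{k_1^2}{k_2^2}\right)^{i\nu}e^{Y\omega(n,\nu)}\,\Phi_1\Phi_2^*,\qquad \NN=\frac{8}{N_c^2-1},\label{CNLL}\\
\Phi_i&=\alpha_s(k_i)\sum_aC_a\,x_i\int_{x_i}^1\frac{dz}{z}\,f_a\!\left(\frac{x_i}{z},k_i\right)\left[\delta(\zb)+\frac{\alpha_s}{2\pi}V_a(z)\right].
\end{align}
Here $\zb=1-z$, $f_a$ are the parton densities, $C_q=C_F$ and $C_g=C_A=N_c$. It is understood that $\CC_n$ is integrated over $k_2$, or over both momenta, with a smooth weight. This restricts $\nu$ to values of order one, and the limit of large $n$ is taken at fixed $\nu$. Corrections of order $e^{-Y}$ are neglected throughout.

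We use $\asb=N_c\alpha_s/\pi$, $a_s=\alpha_s/(4\pi)$ and $da_s/d\ln\mu^2=-\beta_0a_s^2-\beta_1a_s^3-\dots$, with $\beta_0=(11N_c-2n_f)/3$. The cusp anomalous dimension is $C_a\Gamma$, where
\begin{equation}
\Gamma=4a_s+\Gamma_1a_s^2+\Gamma_2a_s^3+\dots,\qquad \Gamma_1=N_c\left(\frac{268}{9}-\frac{4\pi^2}{3}\right)-\frac{40}{9}n_f .
\end{equation}

\subsection{Green's function}

Let $w_\pm=(1\pm n)/2+i\nu$. With the coupling taken at the scale $\sqrt{k_1k_2}$, the eigenvalue is $\omega=\asb\chi+\asb^2\chi_1$, where~\cite{NLL,DSW}
\begin{align}
\chi&=2\psi(1)-\psi(w_+)-\psi(w_+^*),\\
\chi_1&=\frac{\Gamma_1}{16N_c}\chi-\frac{\beta_0}{8N_c}\chi^2+\frac32\zeta_3+\frac12\,{\rm Re}\left[\psi''(w_+)-2\phi\right]+(\text{terms in }\delta_{n0},\ \delta_{n2}),\label{chi1}\\
\phi&=\sum_{j\ge0}\frac{(-1)^{j+1}}{j+w_+}\left[\psi'(j+n+1)-\psi'(j+1)+\frac{\psi(j+1)-\psi(j+n+1)}{j+w_+}\right]\nonumber\\
&\quad+\sum_{j\ge0}\frac{\beta'(j+n+1)+\beta'(j+1)}{j+w_+},\label{phi}
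\end{align}
and $\beta'(x)=\frac14[\psi'(\frac{x+1}{2})-\psi'(\frac x2)]$.

\subsection{Jet vertices}

We consider $k_t$-type algorithms, including anti-$k_t$, with a small radius $R$. The splitting functions without their endpoint terms are
\begin{equation}
p_{qq}=C_F\frac{1+z^2}{\zb},\quad p_{gq}=C_F\frac{1+\zb^2}{z},\quad p_{qg}=\frac{z^2+\zb^2}{2},\quad p_{gg}=2C_A\left[\frac1z+\frac1{\zb}-2+z\zb\right].
\end{equation}
The endpoint terms are $g_a\delta(\zb)$, with $g_q=3C_F/2$ and $g_g=\beta_0/2$. We set $\hat p_a=\sum_cp_{ca}$, summed over all quarks, antiquarks and the gluon. Wherever the factors $1/\zb$ and $\ln\zb/\zb$ are not integrable, they denote plus distributions on $[0,1]$.

The vertices were computed in ref.~\cite{IP}. We take them from eqs.~(36)--(40) of ref.~\cite{CIMP}, and add the constants for the $k_t$ algorithm from eqs.~(50)--(52) of ref.~\cite{CN}. With $u=z^{1-2i\nu}$, they read
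\begin{align}
V_a&=U_a-2u\ln R\,\big[\hat p_a+g_a\delta(\zb)\big]+\delta(\zb)\Big\{\kappa_a+\frac{C_A}{2}\big[\psi'(w_+)-\psi'(w_+^*)-\chi^2\big]\Big\},\label{V}\\
U_q&=\frac{1+z^2}{\zb}\Big\{C_A\Big[\frac{1+u}{2}\chi-u\ln\zb\Big]+\Big(C_F-\frac{C_A}{2}\Big)\Big[B+2\ln\frac{\zb}{z}\Big]\Big\}+C_Az+C_F\zb\nonumber\\
&\quad+\frac{1+\zb^2}{z}\Big\{C_A\Big[\frac B2+A+2\ln\frac{\zb}{z}\Big]+C_Fu\,(\chi-2\ln\zb)\Big\},\label{Uq}\\
U_g&=\frac{p_{gg}}{2}\Big[(1+u)\chi-2\ln z+B+2(1-u)\ln\zb\Big]\nonumber\\
&\quad+2n_f\Big\{\frac{C_F}{C_A}\big(z\zb+p_{qg}\chi\big)+p_{qg}\Big(\frac B2-A\Big)\Big\}.\label{Ug}
\end{align}
The constants are
\begin{equation}
\kappa_q=C_A\Big(\frac{85}{18}+\frac{\pi^2}{2}\Big)-C_F\Big(\frac32+\frac{2\pi^2}{3}\Big)-\frac{5n_f}{9},\qquad
\kappa_g=C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac{13n_f}{18}.\label{kappa}
\end{equation}
The function $B$ is $\zb^2I_2/z^2$ in the notation of ref.~\cite{CIMP}. In terms of $\ell(w)=\sum_{j\ge0}z^j/(j+w)$,
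\begin{align}
B&=(1+u)(\chi-2\ln\zb)+2\ln z-z\big[\ell(w_+)+\ell(w_-)\big]-u\big[\ell(w_+^*)+\ell(w_-^*)\big],\\
A&=\ln z+\tfrac12(1-u)(\chi-2\ln\zb).
\end{align}
For odd $n$, the value at $\nu=0$ is defined by continuity.

\subsection{Dependence on $nR$}

The small-cone approximation is not uniform in $n$, since it discards powers of $nR$. We restore them as follows. The calculation of ref.~\cite{IP} first identifies the jet with one parton over the whole phase space. It then removes the region where the two partons are at a distance $\theta<R$, and adds it back with the pair as the jet. In these last two steps, the phase $e^{in\varphi}$ is evaluated at $\theta=0$.

In this region the splitting probability is $(\alpha_s/2\pi)\,\hat p_a(z)\,dz\,d\theta^2/\theta^2$. The parton of fraction $z$ is deflected from its parent by $\zb\theta$, so that averaging the phase over the orientation of the pair gives $J_0(n\zb\theta)$. With standard recombination, the merged jet points along the parent. With the winner-take-all (WTA) axis~\cite{WTA}, it points along the harder parton. One must therefore add $u\Delta_a$ to $V_a$, where
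\begin{equation}
\Delta_a=\hat p_a(z)E(nR\zb)-\eta\,\delta(\zb)\int_{1/2}^1dz'\,\hat p_a(z')E(nR\zb'),\qquad E(x)=2\int_0^x\frac{dt}{t}\big[1-J_0(t)\big].\label{Delta}
\end{equation}
Here $\eta=0$ for standard jets and $\eta=1$ for WTA jets. From now on this term is included in $V_a$. The remaining corrections of order $R^2$ are neglected.

\section{Limit of large conformal spin}
\label{sec:large}

The large logarithm is
\begin{equation}
L=\ln\frac{n^2}{b_0^2},\qquad b_0=2e^{-\gamma_E}.
\end{equation}

\subsection{Green's function}

From $\psi(x+\frac12)=\ln x+O(x^{-2})$ we have $\chi=-L+O(n^{-2})$, and $\psi''(w_+)=O(n^{-2})$.

In eq.~(\ref{phi}), the alternating sums of $\psi'$ have bounded partial sums, while $1/(j+w_+)$ has total variation $O(1/n)$. By Abel summation, these terms are $O(1/n)$. The same bound holds for the second line, because $\beta'(x)=O(x^{-2})$. The remaining term is at most $H_n\sum_j|j+w_+|^{-2}$, with $H_n$ the harmonic number. Thus $\phi=O(\ln n/n)$, and $\omega=\omega^\infty+O(\ln n/n)$ with
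\begin{equation}
\omega^\infty=-\asb L-\asb^2\left[\frac{\beta_0}{8N_c}L^2+\frac{\Gamma_1}{16N_c}L-\frac32\zeta_3\right].\label{omegainf}
\end{equation}

\subsection{Jet vertices}

The limit of the vertices cannot be taken pointwise, because $B$ vanishes at $z=1$ and varies rapidly for $\zb\sim1/n$. We show that, when integrated against a Lipschitz function $v(z)$,
\begin{equation}
\frac{B}{\zb}=(1+u)\left[\frac{\chi-2\ln\zb}{\zb}\right]_++\frac{2\ln z}{\zb}-\frac{\chi^2}{2}\,\delta(\zb)+O\!\left(\frac{\ln n}{n}\right).\label{Blimit}
\end{equation}

Let $w$ run over the four values $w_\pm,w_\pm^*$. With $G=z\sum_w\ell(w)$ and $B_0=2(\chi-2\ln\zb)-G$, we have
\begin{equation}
B=B_0+(u-1)(\chi-2\ln\zb)+2\ln z-(u-z)\big[\ell(w_+^*)+\ell(w_-^*)\big].\label{Bsplit}
\end{equation}
The errors are controlled by
\begin{equation}
\sigma_n=\sum_\pm{\sum_{j\ge0}}'\frac{1}{(j+1)\,|j+(1\pm n)/2|}=O\!\left(\frac{\ln n}{n}\right),
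\end{equation}
where the prime omits the vanishing denominator which occurs for odd $n$. In $G$ this term cancels between $w_-$ and $w_-^*$, so that $\int_0^1|G|\,dz\le2\sigma_n$. Moreover $|u-z|\le2|\nu|\zb$. The last term of eq.~(\ref{Bsplit}), divided by $\zb$, therefore has an absolute integral below $2|\nu|\sigma_n+4/(n+1)$ and can be dropped.

In the integral of $vB_0/\zb$ we write $v=[v-v(1)]+v(1)$. Since $[v-v(1)]/\zb$ is bounded, $G$ can be dropped from the first part, which gives the plus distribution. It remains to compute $\int_0^1B_0\,dz/\zb$. The reflection formula gives $\sum_w[\psi(1)-\psi(w)]=2\chi$, and hence
\begin{equation}
B_0=\sum_w\sum_{j\ge1}(1-z^j)\left[\frac1{j+w-1}-\frac1j\right],\qquad
\int_0^1\frac{B_0}{\zb}\,dz=-\sum_wT(w-1),
\end{equation}
in terms of the Euler sum
\begin{equation}
T(x)=\sum_{j\ge1}H_j\left[\frac1j-\frac1{j+x}\right]=\frac12\big[(\psi(x)+\gamma_E)^2-\psi'(x)\big]+\frac{\pi^2}{4}.
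\end{equation}
For $x=w_--1$ and its conjugate, we use the reflected form
\begin{equation}
T(x)=\frac12\big[(\psi(1-x)+\gamma_E)^2+\psi'(1-x)\big]-\pi\cot(\pi x)\big[\psi(1-x)+\gamma_E\big]-\frac{\pi^2}{4}.
\end{equation}
The constants $\pm\pi^2/4$ cancel in the sum over $w$. The two cotangents are opposite, with modulus at most $\coth\pi|\nu|$, and the functions they multiply differ by $O(\nu/n)$. Each of the four squares contributes $\chi^2/8+O(\ln n/n)$. The integral is thus $-\chi^2/2+O(\ln n/n)$, which proves eq.~(\ref{Blimit}).

We now insert this result into eqs.~(\ref{Uq}) and (\ref{Ug}). In the terms without $1/\zb$,
\begin{equation}
\frac B2+A\to\chi-2\ln\frac{\zb}{z},\qquad \frac B2-A\to u\,(\chi-2\ln\zb).
\end{equation}
In the first brace of $U_q$, all terms in $C_A$ cancel except at the endpoint. The endpoint terms are $-(C_F-C_A/2)\chi^2$ for quarks and $-C_A\chi^2/2$ for gluons. Together with the explicit term of eq.~(\ref{V}), they give $-C_a\chi^2$ in both cases. We find $V_a=V_a^\infty+O(\ln n/n)$, with
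\begin{align}
V_a^\infty&=\sum_c\frac{C_c}{C_a}\big[e_{ca}-L\,p_{ca}\big]-u\,\hat p_a\big[L+2\ln(R\zb)\big]+u\Delta_a\nonumber\\
&\quad+\delta(\zb)\big[\kappa_a-C_aL^2-2g_a\ln R\big],\label{Vinf}
\end{align}
where
\begin{equation}
e_{qq}=C_F\zb,\qquad e_{gq}=C_Fz,\qquad e_{qg}=z\zb,\qquad e_{gg}=0.\label{e}
\end{equation}

The negative double logarithm makes the NLO correction exceed the Born vertex at large enough $n$, however small the coupling. No $n$-independent choice of scales removes it. We denote by $\CC_n^\infty$ the expression~(\ref{CNLL}) evaluated with $\omega^\infty$ and $V_a^\infty$.

\section{Sudakov resummation}
\label{sec:res}

We count $\alpha_sL\sim\alpha_sY\sim1$. By NNLL accuracy we mean that the exponent contains all terms $\alpha_s^kL^iY^j$ with $i+j\ge k-1$.

\subsection{Factorization near the back-to-back configuration}

Consider the scattering $1+2\to3+4$ at transverse momentum $q$, with parton 3 in the hemisphere of parton 1. For small $\varphi$, the momentum imbalance normal to the scattering plane is $q\varphi$. We use three published results.

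First, at leading power the distribution of this imbalance is the Fourier transform, over one variable $b$, of ${\rm tr}[\mathbf{HS}]$ times two beam functions and two jet functions~\cite{GLMZ,Fu}. The hard matrix $\mathbf H=|\MM\rangle\langle\MM|$ is built from the infrared-subtracted amplitude, and $\mathbf S$ is a soft function of four Wilson lines. For narrow jets, the jet functions depend on the momentum fraction $z=k/q$ and evolve as TMD fragmentation functions~\cite{GSWZ}.

Second, let $S_\perp(L_\nu)$ be the usual two-line TMD soft function, with $L_\nu$ its rapidity logarithm. To all orders, $\ln S_\perp$ is linear in $L_\nu$, and its slope is the Collins-Soper kernel $K_a$~\cite{CS}. After multiplication by $\sqrt{S_\perp}$, the beam and jet functions become TMD distributions $F_a$ and $\JJ_a$. Both obey
\begin{equation}
\frac{\partial\ln F_a}{\partial\ln\mu}=C_a\Gamma\ln\frac{\mu^2}{\zeta}-2\gamma^a,\qquad
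\frac{\partial\ln F_a}{\partial\ln\sqrt\zeta}=K_a(b,\mu),\qquad
\frac{\partial K_a}{\partial\ln\mu}=-2C_a\Gamma ,\label{RG}
\end{equation}
with $\gamma^a=-2g_aa_s+\dots$. The two-loop $\gamma^a$, as well as $\Gamma_2$ and $\beta_1$, are listed in ref.~\cite{GLMZ}. Through three loops $K_a=C_a\KK$, and at $\mu_b=b_0/b$
\begin{equation}
\KK(b,\mu_b)=r_2a_s^2+r_3a_s^3+\dots,\qquad r_2=C_A\Big(28\zeta_3-\frac{808}{27}\Big)+\frac{112}{27}n_f .\label{r2}
\end{equation}

Third, through two loops the soft function is an exponential of dipoles~\cite{GLMZ},
\begin{equation}
\ln\mathbf S=-\sum_{i<j}\TT_i\cdot\TT_j\ \ln\hat S_\perp\!\Big(L_\nu+\ln\frac{n_i\cdot n_j}{2}\Big).\label{dipole}
\end{equation}
Here $\ln\hat S_\perp$ is $\ln S_\perp$ without its Casimir factor, and $n_i=p_i/E_i$. We leave aside until section~\ref{sec:issues} the terms which contain Glauber phases. They include a colour-antisymmetric three-line term~\cite{GLMZ2}, which has no diagonal matrix element.

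Taking the harmonic $e^{in\varphi}$ undoes the Fourier transform. At leading power in $1/n$, $\CC_n$ is therefore the $b$-space cross-section itself, evaluated at
\begin{equation}
b=\frac nq,\qquad \ln\frac{q^2}{\mu_b^2}=L .
\end{equation}

\subsection{Regge limit}

Colour conservation gives $-\sum_{j\ne i}\TT_i\cdot\TT_j=C_i$. The direction-independent part of eq.~(\ref{dipole}) thus supplies one factor $\sqrt{S_\perp}$ to each leg, and turns the four collinear functions into TMD distributions with $\zeta_i=4E_i^2$. For the rest we use $n_i\cdot n_j/2=|s_{ij}|/(4E_iE_j)$:
\begin{equation}
-\KK\sum_{i<j}\TT_i\cdot\TT_j\ln\frac{n_i\cdot n_j}{2}=-\KK\sum_{i<j}\TT_i\cdot\TT_j\ln\frac{|s_{ij}|}{q^2}-\sum_iK_i\ln\frac{2E_i}{q}.
\end{equation}
By eq.~(\ref{RG}), the last sum changes each $\zeta_i$ into $q^2$. At large $Y$ one has $|s_{13}|=|s_{24}|=q^2$, and the four other invariants equal $q^2e^Y$. The first sum becomes $Y\KK\,\TT_t^2$, with $\TT_t=\TT_1+\TT_3$. For octet exchange, the soft function thus reduces to the factor $e^{YK_g(b,\mu)}$.

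This step extends beyond two loops. In the planar limit, $N_c\to\infty$ at fixed $n_f/N_c$, the soft function of each colour flow is a product of closed fundamental Wilson loops, whose expectation values factorize. Each loop is mapped onto $S_\perp$ by a Lorentz transformation which leaves $b$ fixed. The dipole form is then exact. Two dipoles span the rapidity interval, and they give $2K_q=K_g$.

At finite $N_c$, and without Glauber phases, gluons at intermediate rapidities see the lines 1 and 3 as one adjoint line, and likewise 2 and 4. Then $Y$ acts as the rapidity cutoff of the adjoint $S_\perp$, and the exponent is again linear in $Y$. Three-loop corrections to eq.~(\ref{dipole}) are therefore at most of order $\alpha_s^3Y$ or $\alpha_s^3L$, beyond NNLL.

For the hard function we choose $\mu=q$. The Regge-pole part of the amplitude for partons $a$ and $c$ gives~\cite{Regge3}
\begin{equation}
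|\MM|^2=|\MM_0|^2\,h_ah_c\,e^{2\hat\alpha_gY},\qquad h_a=1+\frac{\alpha_s(q)}{2\pi}D_a+\dots,\qquad \hat\alpha_g=C_A\big(t_2a_s^2+t_3a_s^3+\dots\big).
\end{equation}
Here $\MM_0$ is the Born amplitude and $\hat\alpha_g$ is the infrared-subtracted gluon trajectory, with
\begin{gather}
D_q=C_A\Big(\frac{85}{18}+\frac{\pi^2}{2}\Big)+C_F\Big(\frac{\pi^2}{6}-8\Big)-\frac{5n_f}{9},\qquad
D_g=C_A\Big(\frac{2\pi^2}{3}-\frac{67}{18}\Big)+\frac{5n_f}{9},\label{D}\\
t_2=C_A\Big(\frac{404}{27}-2\zeta_3\Big)-\frac{56}{27}n_f .\label{t2}
\end{gather}

\subsection{Resummed Green's function and jet vertices}

We collect these factors and evolve each TMD distribution from $(\mu_b,\mu_b^2)$ to $(\mu,\zeta)=(q,q^2)$. The result is
\begin{equation}
\CC_n^{\rm res}=\pi\NN\int\frac{dq}{q^3}\ \Psi_n(q;k_1,y_1)\ e^{Y\omega_n(q)}\ \Psi_n(q;k_2,y_2).\label{Cres}
\end{equation}
The Green's function is diagonal in $q$, even with a running coupling, and its eigenvalue is
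\begin{equation}
\omega_n(q)=2\hat\alpha_g\big(\alpha_s(q)\big)+K_g\Big(b=\frac nq,\ \mu=q\Big).\label{omegaall}
\end{equation}
The vertices are
\begin{align}
\Psi_n(q;k,y)&=\frac{\alpha_s(q)}{q}\sum_aC_a\,h_a\,e^{-S_a}\ xF_a(x)\ \JJ_a\Big(\frac kq\Big),\qquad x=\frac{q\,e^y}{\sqrt s},\label{Psi}\\
S_a&=2\int_{\mu_b}^q\frac{d\mu}{\mu}\Big[C_a\Gamma\ln\frac{q^2}{\mu^2}+2\gamma^a\Big]-K_a(b,\mu_b)\,L .
\end{align}

At NNLL one needs $\Gamma$ and the running of $\alpha_s$ at three loops, and $\gamma^a$, $K_a(b,\mu_b)$, $\hat\alpha_g$ and the DGLAP kernels at two loops. The boundary values at $(\mu_b,\mu_b^2)$ are needed at one loop:
\begin{align}
F_a&=f_a(x,\mu_b)+\frac{\alpha_s(\mu_b)}{2\pi}\Big[\sum_ce_{ac}\otimes f_c-\frac{\pi^2}{12}C_af_a\Big],\label{F}\\
\JJ_a&=\delta(\zb)+\frac{\alpha_s(\mu_b)}{2\pi}\Big\{-2\hat p_a\ln(\rho\zb)+\delta(\zb)\Big[d_a-2g_a\ln\rho-\frac{\pi^2}{12}C_a\Big]+\Delta_a\Big\},\label{J}
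\end{align}
where $\rho=nR/b_0$ and
\begin{equation}
d_q=C_F\Big(\frac{13}{2}-\frac{2\pi^2}{3}\Big),\qquad d_g=C_A\Big(\frac{67}{9}-\frac{2\pi^2}{3}\Big)-\frac{23n_f}{18}.\label{d}
\end{equation}
Equation~(\ref{F}) is the standard matching of ref.~\cite{ESV}, whose coefficients are precisely the functions~(\ref{e}). Without $\Delta_a$, eq.~(\ref{J}) is the convolution~\cite{GSWZ} of the TMD fragmentation coefficients~\cite{ESV} with the semi-inclusive jet function~\cite{KRV}. The term $\Delta_a$ follows from the argument which led to eq.~(\ref{Delta}). Since the Born amplitude conserves helicity in the Regge limit, linearly polarized gluons contribute only at relative order $\alpha_s^2$.

\subsection{Comparison with the NLL calculation}
\label{sec:check}

Neither the BFKL kernel nor the small-cone vertices were used to obtain eq.~(\ref{Cres}). The comparison with section~\ref{sec:large} is therefore an independent test.

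For the eigenvalue, eq.~(\ref{RG}) gives
\begin{equation}
K_g(b,q)=-N_c\big[4a_sL+a_s^2(2\beta_0L^2+\Gamma_1L-r_2)+\dots\big].
\end{equation}
From eqs.~(\ref{r2}) and (\ref{t2}), $2t_2+r_2=24\zeta_3N_c$. The constant in $\omega_n$ is then $24\zeta_3N_c^2a_s^2=\frac32\zeta_3\asb^2$, and eq.~(\ref{omegaall}) reproduces eq.~(\ref{omegainf}) exactly.

For the vertices, we note that
\begin{equation}
\int d\nu\left(\frac{k_1^2}{k_2^2}\right)^{i\nu}u=\pi z^2\,\delta\!\left(z-\frac{k_1}{k_2}\right).
\end{equation}
A term $j(z)$ in $\JJ_a$ thus contributes to eq.~(\ref{Cres}) exactly as a term $u\,j(z)$ in $V_a$ contributes to eq.~(\ref{CNLL}). In units of $\alpha_s/2\pi$, the four factors of eq.~(\ref{Psi}) then give
\begin{align*}
h_a:&\quad D_a\,\delta(\zb),\\
e^{-S_a}:&\quad \big(2g_aL-C_aL^2\big)\,\delta(\zb),\\
F:&\quad \sum_c\frac{C_c}{C_a}\big[e_{ca}-Lp_{ca}\big]-\Big(g_aL+\frac{\pi^2}{12}C_a\Big)\delta(\zb),\\
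\JJ_a:&\quad -u\,\hat p_a\big[L+2\ln(R\zb)\big]+u\Delta_a+\Big(d_a-g_aL-2g_a\ln R-\frac{\pi^2}{12}C_a\Big)\delta(\zb).
\end{align*}
The third line includes the DGLAP evolution from $\mu_b$ to $q$. The sum equals eq.~(\ref{Vinf}) provided that
\begin{equation}
\kappa_a=D_a+d_a-\frac{\pi^2}{6}C_a .
\end{equation}
Equations~(\ref{kappa}), (\ref{D}) and (\ref{d}) show that this holds for quarks and for gluons, in every colour structure. Hence, for every $n\ge1$,
\begin{equation}
\CC_n^{\rm res}=\CC_n^\infty+O\big(\alpha_s^4(\alpha_sY)^k\big),\label{overlap}
\end{equation}
the Born term being of order $\alpha_s^2$.

\subsection{Multi-Reggeon and factorization issues}
\label{sec:issues}

Equation~(\ref{Cres}) omits Glauber phases, which change the colour exchanged in the $t$ channel and correspond to additional Reggeons. Each of them costs a factor $i\pi\alpha_s$ without a factor $Y$. Colour matrices can be chosen real, so that a cross-section needs two such factors. These terms are thus beyond NLL BFKL. They also drop out in the planar limit, where colour flows neither mix nor interfere.

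Within the factorization formula, their leading effect follows from the Regge limit of the soft anomalous dimension~\cite{DDGMW}. Each partonic channel of eq.~(\ref{Cres}) is multiplied by
\begin{equation}
Z=\frac{\big\|\exp\big\{-\tau\big[Y(\TT_t^2-C_A)+i\pi\TT_s^2\big]\big\}\MM_0\big\|^2}{\|\MM_0\|^2},\qquad \tau=\int_{\mu_b}^q\frac{d\mu}{\mu}\,\Gamma,\label{Z}
\end{equation}
with $\TT_s=\TT_1+\TT_2$. Since $(\TT_t^2-C_A)\MM_0=0$, the expansion starts as
\begin{equation}
Z=1-\frac{2\pi^2}{3}\,\tau^3Y\,\big\langle\TT_s^2(\TT_t^2-C_A)\TT_s^2\big\rangle+\dots,
\end{equation}
where the average is taken in the Born colour state. It equals $-(N_c^2-1)/N_c$ for two quarks. We have not computed the subleading corrections to $Z$.

In addition, TMD factorization for dijets is expected to be violated by Glauber exchanges involving collinear partons~\cite{CQ}, from relative order $\alpha_s^4$ on~\cite{GLMZ}. As in refs.~\cite{GLMZ,Fu}, such terms are not included. Our NNLL statement therefore applies to the terms without Glauber phases at finite $N_c$, and to the whole cross-section in the planar limit.

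\section{Results}
\label{sec:results}

\subsection{Azimuthal correlations}

The cross-section $\CC_0$ contains no logarithm of $n$, and we keep its NLL value. For $n\ge1$, our main result is
\begin{equation}
\boxed{\ \CC_n=\CC_n^{\rm res}+\big(1+\asb L^2\big)\,e^{-\asb L^2}\,\big(\CC_n^{\rm NLL}-\CC_n^\infty\big)\ }\label{matched}
\end{equation}

At fixed $n$, the prefactor of the second term is $1+O(\alpha_s^2)$. By eq.~(\ref{overlap}), $\CC_n$ then differs from $\CC_n^{\rm NLL}$ only beyond NLL BFKL accuracy. It contains the full NLL Green's function and the full NLO vertices, for any $N_c$.

At large $n$, section~\ref{sec:large} shows that $\CC_n^{\rm NLL}-\CC_n^\infty$ is suppressed by a power of $n$ at each order in $\alpha_s$. The leading power is thus $\CC_n^{\rm res}$, which has NNLL accuracy.

The prefactor only damps the unresummed remainder, and its precise form affects neither property. The factor~(\ref{Z}) may be included in $\CC_n^{\rm res}$ without spoiling eq.~(\ref{overlap}).

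The azimuthal distribution is $(1+2\sum_{n\ge1}\cos n\varphi\ \CC_n/\CC_0)/(2\pi)$. In its high harmonics, the unbounded negative correction of eq.~(\ref{Vinf}) is now replaced by the positive factor $e^{-S_a}$. For $n\gtrsim q/(1\,{\rm GeV})$ the scale $\mu_b$ is not perturbative, and the usual non-perturbative TMD input is required.

\subsection{Three-loop eigenvalue}

Both terms of eq.~(\ref{omegaall}) are known at three loops. The trajectory~\cite{Regge3}, in the scheme where the Regge cut is non-planar, and the Collins-Soper kernel~\cite{LZ} have the coefficients
\begin{align}
t_3&=C_A^2\Big(\frac{297029}{1458}-\frac{3196}{81}\zeta_2-\frac{6664}{27}\zeta_3-\frac{77}{3}\zeta_4+\frac{40}{3}\zeta_2\zeta_3+16\zeta_5\Big)\nonumber\\
&\quad+C_An_f\Big(-\frac{31313}{729}+\frac{412}{81}\zeta_2+\frac{556}{9}\zeta_3-\frac{10}{3}\zeta_4\Big)\nonumber\\
&\quad+C_Fn_f\Big(-\frac{1711}{54}+\frac{152}{9}\zeta_3+8\zeta_4\Big)+n_f^2\Big(\frac{928}{729}-\frac{128}{27}\zeta_3\Big),\\
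r_3&=C_A^2\Big(-\frac{297029}{729}+\frac{6392}{81}\zeta_2+\frac{12328}{27}\zeta_3+\frac{154}{3}\zeta_4-\frac{176}{3}\zeta_2\zeta_3-192\zeta_5\Big)\nonumber\\
&\quad+C_An_f\Big(\frac{62626}{729}-\frac{824}{81}\zeta_2-\frac{904}{27}\zeta_3+\frac{20}{3}\zeta_4\Big)\nonumber\\
&\quad+C_Fn_f\Big(\frac{1711}{27}-\frac{304}{9}\zeta_3-16\zeta_4\Big)-n_f^2\Big(\frac{1856}{729}+\frac{32}{9}\zeta_3\Big).
\end{align}
Integrating eq.~(\ref{RG}) from $\mu_b$ to $q$, we obtain the large-spin BFKL eigenvalue of planar QCD, with $a_s=a_s(q)$:
\begin{align}
\frac{\omega_n}{N_c}=&-4a_sL-a_s^2\big[2\beta_0L^2+\Gamma_1L-24\zeta_3N_c\big]\nonumber\\
&-a_s^3\Big[\frac43\beta_0^2L^3+(2\beta_1+\beta_0\Gamma_1)L^2+(\Gamma_2-2\beta_0r_2)L-c_3\Big]+O(a_s^4).\label{omega3}
\end{align}
In $c_3=2t_3+r_3$, the rational terms and those proportional to $\zeta_2$ or $\zeta_4$ alone cancel, leaving
\begin{equation}
c_3=-N_c^2\big(160\zeta_5+32\zeta_2\zeta_3\big)-\frac{8\zeta_3}{27}\big(125N_c^2-304N_cn_f+44n_f^2\big).\label{c3}
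\end{equation}

The $n_f^2$ terms can be checked against the BFKL kernel dressed with quark bubbles~\cite{KW}. There, the emission of a gluon of momentum $\mathbf l$ carries the coupling $\alpha(\mathbf l)$ and the virtual term carries $\alpha(\mathbf l)\alpha(\mathbf q-\mathbf l)/\alpha(\mathbf q)$, where $\alpha(\mathbf l)=\alpha_s(e^{-5/6}|\mathbf l|)$. At large $n$ the eigenfunction turns into the plane wave $e^{i\mathbf b\cdot\mathbf l}$. We set $q=1$ and generate the running couplings from powers $(\mathbf l^2)^{-\epsilon}$, with the rule $\epsilon^j\to j!\,\beta^j$ and $\beta=\beta_0\alpha(q)/4\pi$. The real and virtual integrals are
\begin{align}
\int\frac{d^2l}{\pi}\frac{e^{i\mathbf b\cdot\mathbf l}}{(\mathbf l^2)^{1+\epsilon}}&=-\frac{e^{\epsilon L}}{\epsilon}\Big[1+\frac23\zeta_3\epsilon^3+\dots\Big],\\
-\int\frac{d^2l}{2\pi}\frac{1}{(\mathbf l^2)^{1+\epsilon}\,((\mathbf q-\mathbf l)^2)^{1+\epsilon'}}&=\frac{1}{2\epsilon}+\frac{1}{2\epsilon'}-\zeta_3(\epsilon+\epsilon')^2+\dots
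\end{align}
The poles cancel, because the rule is symmetric in $\epsilon$ and $\epsilon'$. The eigenvalue is
\begin{equation}
-\frac{N_c\,\alpha(q)}{\pi}\Big[L+\frac\beta2L^2+\frac{\beta^2}{3}L^3+\frac{22}{3}\zeta_3\beta^2+\dots\Big].
\end{equation}
We substitute $\alpha=\alpha_s/(1-\frac53\beta_0a_s)$ and $\beta_0\to-2n_f/3$. The coefficient of $N_cn_f^2a_s^3$ becomes
\begin{equation}
-\frac{16}{27}L^3-\frac{80}{27}L^2-\frac{400}{81}L-\frac{352}{27}\zeta_3 .
\end{equation}
Since $\Gamma_2$ contains $-16n_f^2/27$, all four terms agree with eqs.~(\ref{omega3}) and (\ref{c3}).

\subsection{Ratios of harmonics}

We now turn to the observables favoured in ref.~\cite{DSW}. Let $\mathcal R_{nm}=\langle\cos n\varphi\rangle/\langle\cos m\varphi\rangle$ be measured at $k_1=k$, with $k_2$ integrated. Following Mueller and Navelet~\cite{MN}, we compare two energies at fixed momentum fractions, that is, we shift each $y_i$ by $\frac12\ln(s'/s)$. The vertices~(\ref{Psi}) do not change, and the integrand of eq.~(\ref{Cres}) is multiplied by $(s'/s)^{\omega_n(q)}$.

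For WTA jets with $nR\gg1$, a splitting which leaves the jet deflects it by at least $\zb R$. This forces $\zb\lesssim1/(nR)$, so that $q=k$ at leading power. The trajectory cancels in $\omega_n-\omega_m$, and for large $n$ and $m$
\begin{equation}
\frac{\mathcal R_{nm}(s')}{\mathcal R_{nm}(s)}=\left(\frac{s'}{s}\right)^{K_g(n/k,\,\mu)-K_g(m/k,\,\mu)}.\label{ratio}
\end{equation}
The exponent does not depend on $\mu$, on the parton densities, on $R$ or on the Sudakov factors. In the planar limit eq.~(\ref{ratio}) holds to all orders. Its exponent is known to four loops~\cite{four}, two orders beyond the NLL kernel.

For standard jets, or for $nR\sim1$, values $q\ne k$ have a weight of order $\alpha_s$, and $\partial\omega_n/\partial\ln q$ is of order $\alpha_s^2$. The exponent in eq.~(\ref{ratio}) then holds through two loops.

The energy dependence of ratios of high harmonics thus measures the same function as the transverse momentum spectrum of a Higgs boson. The information specific to BFKL lies in the lowest harmonics and in the power corrections. The limit can set in early: at LL and $\nu=0$, the difference of $\chi$ between $n=3$ and $n=2$ is $2-4\ln2\simeq-0.77$, while its asymptotic form gives $-2\ln\frac32\simeq-0.81$. Narrow bins in both momenta probe larger $\nu$, and the remainder in eq.~(\ref{matched}) is then more important.

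\section{Limit of large $nR$}
\label{sec:R}

For large $x$, $E(x)=2\ln(x/b_0)+O(x^{-3/2})$. This provides two checks of eq.~(\ref{Delta}).

For WTA jets, $\Delta_a$ cancels the term $-2\hat p_a\ln(\rho\zb)$ of eq.~(\ref{J}) at every $z<1$. The coefficient of $\delta(\zb)$ follows by integrating over $\frac12<z<1$, where $\Delta_a$ integrates to zero. Since $\int_{1/2}^1\hat p_a\,dz=-g_a$, the dependence on $\rho$ disappears. For quarks one is left with
\begin{equation}
d_q-\frac{\pi^2}{12}C_F-2\int_{1/2}^1dz\,\hat p_q\ln\zb=C_F\Big(\frac72-3\ln2-\frac{5\pi^2}{12}\Big),
\end{equation}
which is the known constant of the WTA jet function~\cite{GSWZ}. For these jets, no large logarithm remains in $\JJ_a$ for any $nR\gtrsim1$.

For standard jets, $\int\Delta_a\,dz=2C_a\ln^2\rho+O(\ln\rho)$. The double logarithm of each vertex changes from $-C_aL^2$ to $-C_aL^2/2$, in units of $\alpha_s/2\pi$. This is the result of ref.~\cite{MSWXY}, in which only the incoming partons contribute. For $nR\ll1$, and for WTA jets, the outgoing partons double it.

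For standard jets with $nR\gg1$, the function $\JJ_a$ thus contains logarithms of $nR$, including non-global ones at higher orders, which we have not resummed. For both kinds of jets, the logarithms which appear for $nR\ll1$ are also kept at fixed order. Neither class affects $\omega_n$. The harmonics $n\le3$ with $R=0.5$ considered in ref.~\cite{DSW} have $0.5\le nR\le1.5$, where these logarithms are not large.

\section{Conclusions}

We have shown that the Sudakov logarithms of Mueller-Navelet jets appear in the NLL BFKL formula as logarithms of the conformal spin. The large-spin limits of the NLL eigenvalue and of the NLO quark and gluon vertices agree with the Regge limit of TMD factorization, including all constants.

This agreement leads to eq.~(\ref{matched}). It keeps the full NLL accuracy of ref.~\cite{DSW} and adds NNLL Sudakov resummation for the incoming partons and for the jets. Compared with ref.~\cite{CNS}, it gains one order in the vertices and one order in the Sudakov logarithms, and it includes the dependence on the jet radius and axis.

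We have also obtained the three-loop BFKL eigenvalue of planar QCD at large conformal spin, eq.~(\ref{omega3}), and expressed the energy dependence of ratios of high harmonics through the gluon Collins-Soper kernel, eq.~(\ref{ratio}).

The colour-suppressed terms with Glauber phases are known only through eq.~(\ref{Z}), and the cross-section $\CC_0$ is not improved. The size of the new terms for LHC cuts requires a numerical study, which we have not carried out.

\end{document}
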